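\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newcommand\F{\mathbb{F}}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\Lm[1]{Lemma~\ref{l:#1}}
\newcommand\Th[1]{Theorem~\ref{t:#1}}

\title{Partitions of Galois planes into blocking sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $a(q)$ be the largest number of blocking sets into which the affine plane
$AG(2,q)$ can be partitioned. We prove that $a(q)=(q-1)/2$ for every odd prime
power~$q$. In particular, $PG(2,q)$ then contains $(q-1)/2$ pairwise disjoint
blocking sets, where the previous bound for non-square $q$ was about $q/3$.
For $q=2^n$ we show that $a(q)=(1/2+o(1))q$ when $n$ is composite, and that
$a(q)\ge(7/18-o(1))q$ in general.
\end{abstract}

\section{Introduction}

Let $q$ be a prime power. A {\em blocking set\/} in the affine plane $AG(2,q)$
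or the projective plane $PG(2,q)$ is a set of points that meets every line.
(We refer to Hirschfeld~\cite{Hirs} for the standard facts about these planes.)
Write $a(q)$ and $b(q)$ for the maximum number of pairwise disjoint blocking
sets in $AG(2,q)$ and in $PG(2,q)$, respectively. Unused points can be added to
any of the sets, so these are also the largest numbers of colours with which
the points can be coloured so that every line contains every colour. In the
language of hypergraphs they are the polychromatic numbers of the two planes
(see, e.g.,~\cite{BPRS}).

The problem of finding these numbers was studied, for both affine and
projective spaces, by Beutelspacher and Eugeni~\cite{BE}. A random colouring
gives a lower bound of order $q/\log q$. Bar\'at, Marcugini, Pambianco and
Sz\H{o}nyi~\cite{BMPS} proved that $b(q)\ge cq$ with $c$ approximately $1/3$,
and to our knowledge this is the best bound so far for non-square~$q$. When $q$
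is a square, the partition of $PG(2,q)$ into Baer subplanes and the bound of
Bruen~\cite{Bruen} give $b(q)=q-\sqrt q+1$. For the related problem of finding
a few disjoint blocking sets of very small size, see Csajb\'ok et
al.~\cite{CKR} and the references there.

Our main result solves the affine problem for all odd orders.

\begin{theorem}\label{t:odd}
 If\/ $q$ is an odd prime power then $a(q)=(q-1)/2$. Consequently
 $b(q)\ge(q-1)/2$.
\end{theorem}

For even orders we obtain asymptotic results.

\begin{theorem}\label{t:even}
 Let\/ $q=2^n$ with $n\to\infty$.
 \begin{itemize}
  \item[(a)] If\/ $n$ is composite then $a(q)=(1/2+o(1))q$.
  \item[(b)] For arbitrary $n$ we have $b(q)\ge a(q)\ge(7/18-o(1))q$.
 \end{itemize}
\end{theorem}

Thus the constant $1/3$ is improved for all large non-square~$q$. We do not
determine $b(q)$ for these orders, nor the exact value of $a(q)$ for even~$q$.

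The upper bounds come from a classical theorem, so our work lies in the
constructions.

\begin{lemma}[Jamison~\cite{Jami}, Brouwer and Schrijver~\cite{BrSc}]\label{l:jam}
 No set of fewer than $2q-1$ points blocks all lines of $AG(2,q)$. \qed
\end{lemma}

\begin{lemma}\label{l:upper}
 For every prime power $q$ we have $a(q)\le\lfloor q/2\rfloor$ and\/
 $a(q)\le b(q)$.
\end{lemma}
\begin{proof}
By \Lm{jam}, $a(q)\le q^2/(2q-1)<(q+1)/2$. In particular, the line at infinity
has more than $a(q)$ points. Adding a different one of these to each of $a(q)$
disjoint affine blocking sets gives disjoint blocking sets in $PG(2,q)$.
\end{proof}

We identify $AG(2,q)$ with $\F_q^2$ and call the vertical lines
{\em columns}. Given a family of disjoint sets of points, we call a point
{\em free\/} if it lies in none of them. In most of our constructions the
columns are dealt with last, by means of the following observation.

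\begin{lemma}\label{l:fill}
 Let\/ $T_1,\dots,T_k$ be disjoint subsets of $AG(2,q)$, each meeting every
 non-vertical line. Suppose that in every column the number of free points is
 at least the number of sets $T_i$ missing that column. Then $a(q)\ge k$.
\end{lemma}
\begin{proof}
In each column, give a different free point to each set that misses it.
\end{proof}

\section{The case of odd order}

In this section $q$ is odd. We shall use copies of the projective triangle, the
classical blocking set of size $3(q+1)/2$ going back to di
Paola~\cite{diPaola}. It contains about half of each side of a triangle, and
its blocking property comes from a parity relation between three quadratic
characters (see~\cite{Hirs}, and~\cite[Section~6]{BBFT} for the parity form).
We inscribe $(q-1)/2$ triangles in one conic, with a common vertex at infinity,
and use the equation of the conic to select the halves of all the sides at
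once. Wherever a vertical side crosses a horizontal side of another triangle,
only one of the two triangles will then claim the crossing point.

Fix a non-square $\nu\in\F_q$ and put
\[
 Q(x,y)=x^2-xy+\nu.
\]
Call the point $(x,y)$ {\em negative\/} if $Q(x,y)$ is a non-square, and
{\em non-negative\/} otherwise. In particular, the zeros of $Q$ are
non-negative.

Two non-zero elements $u,v$ satisfy $u+\nu/u=v+\nu/v$ exactly when $u=v$ or
$uv=\nu$. Since $u^2\ne\nu$, the map $u\mapsto u+\nu/u$ is two-to-one
on~$\F_q^\times$. Let $C$ be its image, so that $|C|=(q-1)/2$. For $c\in C$,
with preimages $u$ and $v$, we have $u+v=c$, $uv=\nu$, and
\begin{equation}\label{e:sides}
 Q(u,y)=u(c-y),\qquad Q(v,y)=v(c-y),\qquad Q(x,c)=(x-u)(x-v).
\end{equation}
Define $T_c$ to be the set consisting of the non-negative points of the columns
$x=u$ and $x=v$, together with the negative points of the row $y=c$.

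\begin{lemma}\label{l:tri}
 The sets $T_c$, $c\in C$, are pairwise disjoint, and each of them meets every
 non-vertical line.
\end{lemma}
\begin{proof}
A negative point $(x,y)$ can lie in $T_c$ only if $c=y$. A non-negative point
$(x,y)$ can lie in $T_c$ only if $x\ne0$ and $c=x+\nu/x$. Hence the sets are
disjoint.

Fix $c$, $u$ and $v$ as above, and let $\ell$ be a non-vertical line. Let $P_u$
and $P_v$ be its points in the columns $x=u$ and $x=v$. The points $(u,c)$ and
$(v,c)$ are zeros of $Q$ and so belong to~$T_c$. We may therefore assume that
$\ell$ contains neither of them.

If $\ell$ is a row $y=e$, then $e\ne c$ and \eqref{e:sides} gives
\[
 Q(P_u)Q(P_v)=\nu(c-e)^2.
\]
This is a non-square, so one of $P_u$ and $P_v$ is non-negative and lies
in~$T_c$.

Otherwise $\ell$ has an equation $y=c+m(x-t)$ with $m\ne0$ and
$t\notin\{u,v\}$. It meets the row $y=c$ in $P=(t,c)$, and by \eqref{e:sides}
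\begin{align*}
 Q(P_u)Q(P_v)Q(P)&=um(t-u)\cdot vm(t-v)\cdot(t-u)(t-v)\\
 &=\nu\big(m(t-u)(t-v)\big)^2.
\end{align*}
Thus an odd number of the points $P_u$, $P_v$, $P$ are negative. If $P_u$ or
$P_v$ is non-negative then it lies in~$T_c$. If both are negative then so is
$P$, and $P\in T_c$.
\end{proof}

\begin{proof}[Proof of \Th{odd}]
Put $k=(q-1)/2$. By \Lm{upper} it is enough to show that $a(q)\ge k$, and for
this we apply \Lm{fill} to the sets~$T_c$.

Every column has at least $k$ negative points. Indeed, for $x\ne0$ the map
$y\mapsto Q(x,y)$ is a bijection of~$\F_q$, while $Q(0,y)=\nu$ for all~$y$.
Fix a column and suppose that exactly $j$ of its negative points are not free.
The negative points of any one $T_c$ lie in a single row, so these $j$ points
belong to $j$ different sets. Hence at most $k-j$ of the sets miss the column,
and the column has at least $k-j$ free points. Together with \Lm{tri}, this
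verifies the hypotheses of \Lm{fill}.
\end{proof}

Each of the resulting blocking sets has $(q+1)/2$ points in each of two
columns, and one point in every other column. So they all have $2q-1$ points,
the least size allowed by \Lm{jam}.

\section{Further constructions from subfields}

We now prove \Th{even}(a). The two bounds in this section hold in every
characteristic. For the first we use the fact that, when $q$ is a square,
$PG(2,q)$ can be partitioned into $q-\sqrt q+1$ Baer subplanes, each of which
meets every line in $1$ or $\sqrt q+1$ points (see~\cite{Hirs}).

\begin{lemma}\label{l:square}
 If\/ $q$ is a square then $a(q)\ge(q-\sqrt q)/2$.
\end{lemma}
\begin{proof}
Put $k=(q-\sqrt q)/2$ and partition $PG(2,q)$ into $2k+1$ Baer subplanes.
Counting the points at infinity shows that exactly $2k$ of the subplanes have a
single point at infinity. Choose $k$ of these, $B_1,\dots,B_k$, and let $P_i$
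be the point at infinity of~$B_i$. The affine sets $T_i=B_i\setminus\{P_i\}$
are disjoint, and $T_i$ meets every affine line whose direction is not~$P_i$.

Consider the $kq$ affine lines with directions $P_1,\dots,P_k$. Each of them
meets each of the $k+1$ remaining subplanes in an affine point, and so has at
least $k+1$ free points. Each free point is on exactly $k$ of these lines. By
Hall's theorem we can choose distinct free points, one on each line. Adding to
$T_i$ the points chosen for the lines with direction $P_i$ gives $k$ disjoint
blocking sets.
\end{proof}

For other orders we use linear blocking sets, in the sense of
Lunardon~\cite{Lun}. Let $K=\F_r$ be a subfield of $\F_q$ and let
$\pi\colon\F_q\to K^j$ be a surjective $K$-linear map. For
$\lambda\in\F_q^\times$ and $(z,t)\in\F_q\times K^j$ with $z\ne0$, define the
{\em cell\/}
\[
 C_\lambda(z,t)=\{(\lambda z^{r-1},y):\pi(zy)=t\}.
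\]
It consists of $q/r^j$ points of one column, and it does not change when
$(z,t)$ is multiplied by an element of~$K^\times$. Call a $K$-subspace $W$ of
$\F_q\times K^j$ {\em admissible\/} if it has dimension $j+1$ and contains no
non-zero vector of the form $(0,t)$. For such a $W$, let $T_\lambda(W)$ be the
union of the cells $C_\lambda(w)$ with $w\in W\setminus\{0\}$. The next lemma
is the usual dimension argument for linear blocking sets.

\begin{lemma}\label{l:linear}
 If\/ $W$ is admissible then $T_\lambda(W)$ meets every non-vertical line.
\end{lemma}
\begin{proof}
Consider the line $y=mx+e$. The map $(z,t)\mapsto\pi(m\lambda z^r+ez)-t$ from
$W$ to $K^j$ is $K$-linear, so it vanishes at some non-zero $(z,t)\in W$. Then
$z\ne0$, and the point of the line with $x=\lambda z^{r-1}$ lies in
$C_\lambda(z,t)$.
\end{proof}

\begin{lemma}\label{l:sub}
 If\/ $q=r^h$ with $h\ge3$ odd, then
 \[
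  a(q)\ge\Big(\frac12-\sqrt{\frac{\ln q}{r}}\,\Big)\frac{r(q-r)}{r+1}.
 \]
\end{lemma}
\begin{proof}
Put $\eps=\sqrt{(\ln q)/r}$. We may assume that $\eps<1/2$. Take $j=1$, and let
$\Lambda$ be a set of representatives of the $r-1$ cosets of the group of
$(r-1)$th powers in~$\F_q^\times$. Every $x\ne0$ can be written as
$\lambda z^{r-1}$, where $\lambda\in\Lambda$ is unique and $z$ is unique up to
a factor in~$K^\times$. The corresponding column is partitioned by the $r$
cells $C_\lambda(z,t)$, $t\in K$.

The $K$-space $\F_q\times K$ has even dimension, so it can be regarded as a
vector space over~$\F_{r^2}$. This gives a family of two-dimensional
$K$-subspaces partitioning its non-zero vectors. Exactly one member contains
$(0,1)$, and it has the form $Kz_0\times K$. All the other members $W$ are
admissible, and the corresponding sets $T_\lambda(W)$, $\lambda\in\Lambda$, are
pairwise disjoint. Each of them consists of $r+1$ cells.

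If $z\notin Kz_0$, then the $r$ vectors $(z,t)$, $t\in K$, lie in $r$ different
admissible members, because a subspace containing two of them contains $(0,1)$.
Hence there are $q-r$ columns whose $r$ cells belong to $r$ different sets
$T_\lambda(W)$. The other $r$ columns meet none of the sets.

Now keep each set independently with probability $1/2$. In each of the $q-r$
columns the number of cells kept is binomial with parameters $r$ and $1/2$. By
Hoeffding's inequality, it differs from $r/2$ by more than $\eps r$ with
probability at most $2e^{-2\eps^2r}=2/q^2$. Thus there is a choice for which
this happens in none of these columns. For this choice every column has at
least $(1/2-\eps)q$ free points, and the number of sets kept is at least
\[
 s=\Big(\frac12-\eps\Big)\frac{r(q-r)}{r+1}.
\]
As $s\le(1/2-\eps)q$, Lemmas \ref{l:linear} and~\ref{l:fill} apply to any
$\lceil s\rceil$ of these sets.
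\end{proof}

\begin{proof}[Proof of \Th{even}(a)]
The upper bound is in \Lm{upper}. If $n$ is even, the lower bound follows from
\Lm{square}. If $n$ is odd and composite, let $h$ be its least prime factor and
put $r=2^{n/h}$. Then $2^{\sqrt n}\le r\le q^{1/3}$, so $(\ln q)/r\to0$ and
\Lm{sub} gives $a(q)\ge(1/2-o(1))q$.
\end{proof}

\section{The remaining even orders}

For \Th{even}(b) we take $K=\F_2$ and $\lambda=1$, so that the cell of $(z,t)$
lies in the column $x=z$. When $j=1$, a cell is half a column and each set
$T_1(W)$ uses three cells. Taking one cell from each column gives only about
$q/3$ sets, but leaves more free points than \Lm{fill} needs. We fill the
surplus with sets made of smaller cells. For this we use the theorem of
Frankl, R\"odl and Pippenger on almost perfect matchings.

\begin{lemma}[see \cite{FR,PS}]\label{l:nibble}
 For every integer $u\ge2$ and every $\eps>0$ there is a $\delta>0$ with the
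 following property. Suppose that, for some $D>0$, all degrees in a
 $u$-uniform hypergraph lie between $(1-\delta)D$ and $(1+\delta)D$, and any
 two vertices lie in at most $\delta D$ edges. Then there is a matching that
 covers all but at most an $\eps$-fraction of the vertices. \qed
\end{lemma}

\begin{lemma}\label{l:pack}
 Fix $j\ge1$ and\/ $1\le m\le2^j$, and let\/ $q=2^n\to\infty$. Let\/ $A_z$,
 $z\in\F_q^\times$, be independent random $m$-subsets of\/ $\F_2^j$, each
 containing any given element with probability $m/2^j$. Put
 $A=\{(z,t):z\ne0,\ t\in A_z\}$. Then with probability $1-o(1)$ there are
 \[
  (1-o(1))\frac{mq}{2^{j+1}-1}
 \]
 admissible subspaces $W$ of\/ $\F_q\times\F_2^j$ for which the sets
 $W\setminus\{0\}$ are pairwise disjoint subsets of~$A$.
\end{lemma}
\begin{proof}
Put $u=2^{j+1}-1$. Consider the $u$-uniform hypergraph on $A$ whose edges are
the sets $W\setminus\{0\}\subseteq A$ with $W$ admissible.

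The linear automorphisms of $\F_q\times\F_2^j$ that preserve
$\{0\}\times\F_2^j$ are transitive on the vectors $w=(z,t)$ with $z\ne0$. So
every such $w$ lies in the same number $D_0$ of admissible subspaces. Counting
bases shows that $D_0=\Theta(q^j)$, and that two distinct non-zero vectors lie
in $O(q^{j-1})$ admissible subspaces.

For $w=(z,t)$ with $z\ne0$, let $X_w$ be the number of admissible $W$ with
$w\in W$ and $W\setminus\{0,w\}\subseteq A$. If $w\in A$, this is the degree
of~$w$. The vectors of an admissible subspace have distinct first coordinates,
so by independence $X_w$ has mean $D=(m/2^j)^{u-1}D_0=\Theta(q^j)$. Changing
one of the $q-1$ random sets changes $X_w$ by $O(q^{j-1})$. The bounded
differences inequality~\cite{McD} therefore gives
\[
 \Pr\big(|X_w-D|>q^{j-1/4}\big)\le\exp\big(-\Omega(\sqrt q)\big).
\]
There are $O(q)$ vectors~$w$. Hence with probability $1-o(1)$ all degrees are
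$(1+o(1))D$, while any two vertices lie in $o(D)$ edges. Since $|A|=m(q-1)$,
the result follows from \Lm{nibble}.
\end{proof}

\begin{proof}[Proof of \Th{even}(b)]
Fix $j\ge4$ and put $m=\lfloor2^j/9\rfloor$. Let $\pi\colon\F_q\to\F_2^j$ be a
linear surjection, and let $\pi_1$ be its first coordinate. Independently for
each $z\ne0$, choose $\gamma_z\in\F_2$ uniformly, and then choose a uniformly
random $m$-subset $A_z$ of $\{t\in\F_2^j:t_1\ne\gamma_z\}$. In the column $x=z$
reserve the large cell $\{(z,y):\pi_1(zy)=\gamma_z\}$ and the $m$ small cells
$\{(z,y):\pi(zy)=t\}$, $t\in A_z$. These $m+1$ cells are pairwise disjoint.

\Lm{pack} applies both to the singletons $\{\gamma_z\}\subseteq\F_2$ and to the
sets $A_z\subseteq\F_2^j$. With probability $1-o(1)$ both conclusions hold. We
then have $(1/3-o(1))q$ disjoint sets $T_1(W)$ made of reserved large cells,
and $(m/(2^{j+1}-1)-o(1))q$ disjoint sets $T_1(W)$ made of reserved small
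cells. By \Lm{linear}, all of them meet every non-vertical line. Every column
has at least
\[
 \Big(\frac12-\frac m{2^j}\Big)q\ge\frac{7q}{18}
\]
free points. After discarding some of the sets if necessary, \Lm{fill} gives
\[
 a(q)\ge\Big(\min\Big\{\frac13+\frac m{2^{j+1}-1},\ \frac7{18}\Big\}-o(1)\Big)q.
\]
As $m/(2^{j+1}-1)\to1/18$ when $j\to\infty$, we obtain
$a(q)\ge(7/18-o(1))q$. The bound on $b(q)$ follows from \Lm{upper}.
\end{proof}

\bigskip

We end with two questions. First, is $a(2^n)=(1/2+o(1))2^n$ also when $n$ is
prime? Second, is $b(p)=(1/2+o(1))p$ for primes~$p$? Blokhuis~\cite{Blok}
proved that, for an odd prime $p$, a blocking set of $PG(2,p)$ containing no
line has at least $3(p+1)/2$ points. With \Th{odd} this gives
\[
 \frac{p-1}2\le b(p)\le\frac{2(p^2+p+1)}{3(p+1)}.
\]
Projective triangles cannot take the lower bound much further. If one of $k$
disjoint blocking sets of $PG(2,p)$ has $(p+3)/2$ points on a line, as the
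projective triangle does, then the other $k-1$ sets must all meet the rest of
that line, and so $k\le(p+1)/2$.

\end{document}
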